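\documentclass[leqno]{amsart}
\usepackage{amssymb,mathtools}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nul}[thm]{}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Add}{\mathbf{Add}}
\newcommand{\Div}{\mathbf{Div}}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\IndCoh}{\mathbf{IndCoh}}
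\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\PrL}{\mathbf{Pr}^{L}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title{Categorifying rationalization by counting cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barwick, Glasman, Hoyois, Nardin, and Shah showed that inverting a set $S$ of
primes in an $\infty$-category amounts to forming $S^{-1}\ZZ/\ZZ$-equivariant
sheaves on the Cantor space. We give a short proof, which rests on the formula
for a Kan extension from a single object and needs no additivity hypothesis on
the coefficients. We recover their results for exact $\infty$-categories and for
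ind-coherent complexes on any quasicompact quasiseparated scheme.
\end{abstract}

\maketitle

It takes very little to classify invariant measures on the Cantor space. Fix a
set $S$ of primes, and let the group $\TT_S=S^{-1}\ZZ/\ZZ$ act on the space
$\Omega$ of digit sequences by addition with carrying
(Cnstr.~\ref{cnstr:action}). For each product $m$ of primes in $S$, the space
$\Omega$ falls into $m$ cylinders, which the $m$-torsion subgroup permutes simply
transitively. An invariant, finitely additive function from clopen sets to an
abelian group therefore takes a single value $a_m$ on these cylinders, and the
only constraint on these values is
\[
a_m=k\,a_{mk}.
\]
So an invariant measure is the same thing as an element together with compatible
divisions by the primes in $S$.

We show here that this argument still works when the abelian group is replaced by
an $\infty$-category, and that it then proves the main theorem of Barwick,
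Glasman, Hoyois, Nardin, and Shah \cite{BGHNS}. In the statement, $S^{-1}$ is the
colimit along the functors $V\mapsto V\sqcup\dots\sqcup V$, formed among
presentable $\infty$-categories in (1) and (3) and among small ones in (2).

\begin{thm*}
Let $S$ be any set of primes.
\begin{enumerate}
\item For every presentable $\infty$-category $C$, there is an equivalence
\[
S^{-1}C\simeq\Sh^{\TT_S}_C(\Omega).
\]
\item For every small exact $\infty$-category $E$, this equivalence identifies
$S^{-1}E$ with the full subcategory of sheaves that are induced from constant
sheaves $V\in E$ along finite subgroups of $\TT_S$. If $E$ is stable and
idempotent complete, these are the compact objects of
$\Sh^{\TT_S}_{\Ind E}(\Omega)$.
\item For every quasicompact quasiseparated scheme $X$, there is an equivalence
\[
S^{-1}\IndCoh(X)\simeq\IndCoh^{\TT_S}(X\times\Omega).
\]
\end{enumerate}
\end{thm*}

\noindent Since $K(S^{-1}E)\simeq S^{-1}K(E)$, it follows that
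\[
S^{-1}G_n(X)\cong G_n^{\TT_S}(X\times\Omega).
\]
Taking $X$ to be the spectrum of a field, the authors of \cite{BGHNS} obtained
triangulated categories with Grothendieck group $S^{-1}\ZZ$, and so answered the
additive form of questions of Khovanov \cite{Khovanov}. Later work has gone in
other directions: Khovanov and Tian \cite{KT} categorify $\ZZ[1/2]$ as a ring,
and Ramzi, Sosnilo, and Winges \cite{RSW} realize every spectrum as a $K$-theory
spectrum.

The one proof of (1) that we know of is the original, which is stated for exact
$C$ \cite[\S\S2, 4]{BGHNS}. It extends the diagram defining $S^{-1}C$ to an arrow
category by means of the effective Burnside $\infty$-category, and it computes an
iterated colimit. It then turns the outer colimit into a limit, using that
pushforward along a finite covering is adjoint to pullback on both sides.
Finally it descends along each of these coverings and passes to the union of the
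resulting equivalence relations.

None of these steps is needed below. We make the group and the space finite
\emph{at the same time}. At each stage a cyclic group acts on a torsor under
itself, so that the equivariant sheaves form a copy of $C$, and the transition
functors are found by counting cylinders. With \cite{BGHNS} we share two standard
tools: colimits of presentable $\infty$-categories are limits along right
adjoints, and sheaves on $\Omega$ are determined on clopen sets. Given these, the
proof of (1) is the three paragraphs of Th.~\ref{thm:main}. We use no result of
\cite{BGHNS}; in particular we prove the comparison between ind-coherent
complexes on $X\times\Omega$ and sheaves on $\Omega$, which is asserted there
without proof.

The idea of simultaneous finite approximation is not ours. It underlies the
theory of AF groupoids of Renault \cite{Renault} and Krieger \cite{Krieger}; see
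also Giordano--Putnam--Skau \cite{GPS}. Matui \cite[\S\S3--4]{Matui} computes the
homology of such groupoids by exhausting them and restricting to fundamental
domains. What we add is the observation that, for sheaves, this can be done
inside one ordinary category, so that no higher coherences have to be
constructed. In a phrase: \emph{an equivariant sheaf on the Cantor space is an
invariant measure with values in a category.}


\section{Localizations along a chain}

\begin{ntn}
Write $\Phi_S$ for the set of finite products of primes in $S$, ordered by
divisibility. Let $m_i$ be the largest divisor of $i!$ that lies in $\Phi_S$, and
put $k_i=m_{i+1}/m_i$. The chain $1=m_0\mid m_1\mid m_2\mid\cdots$ is cofinal in
$\Phi_S$.
\end{ntn}

\begin{rec}\label{rec:chain}
An object $E$ of an $\infty$-category with direct sums has, for each $k\geq1$, an
endomorphism $k\colon E\to E^{\oplus k}\to E$. In \cite{BGHNS}, the object
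$S^{-1}E$ is defined as the colimit of a diagram on $\Phi_S$ that sends every
object to $E$ and the arrow $m\mid mk$ to $k$. Restriction to a cofinal chain
does not change the colimit, and a diagram indexed by $\NN$ is determined up to
equivalence by its consecutive arrows. Hence
\[
S^{-1}E\simeq\colim\bigl(E\xrightarrow{k_0}E\xrightarrow{k_1}E\to\cdots\bigr).
\]
This is all that we need from the definition.
\end{rec}

\begin{dfn}
For an $\infty$-category $C$ with finite products, the $\infty$-category of
\emph{$S$-divisible objects} is the limit
\[
\Div_S(C)=\lim\bigl(C\xleftarrow{(-)^{k_0}}C\xleftarrow{(-)^{k_1}}C
\leftarrow\cdots\bigr).
\]
\end{dfn}

\begin{nul}\label{nul:div}
If $C$ is presentable, then $S^{-1}C$ is formed in $\PrL$. There the endomorphism
$k$ is the $k$-fold coproduct, whose right adjoint is $(-)^k$. A colimit in
$\PrL$ is the limit of the diagram of right adjoints
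\cite[5.5.3.4, 5.5.3.18]{HTT}, so
\[
S^{-1}C\simeq\Div_S(C).
\]
The $i$-th insertion $\sigma_i\colon C\to S^{-1}C$ is left adjoint to the $i$-th
projection.
\end{nul}


\section{The category of clopen sets}

We now spell out the action of \cite[\S4]{BGHNS}. Write $\TT_S[m]$ for the cyclic
subgroup $\frac1m\ZZ/\ZZ$ of $\TT_S$.

\begin{cnstr}\label{cnstr:action}
Let $\Omega$ be the space of families of digits $x_{p,j}\in\{0,\dots,p-1\}$, for
$p\in S$ and $j\geq1$, with the product topology. For $m\in\Phi_S$, call
$x_{p,j}$ an \emph{$m$-leading} digit if $p^j\mid m$, and set
\[
q_m(x)=\sum_{p^j\mid m}x_{p,j}\,p^{-j}\in\TT_S[m].
\]
By base $p$ expansion and the Chinese remainder theorem, $q_m$ identifies the set
of possible $m$-leading digits with $\TT_S[m]$. Let $g\in\TT_S[m]$ act on
$\Omega$ by adding $g$ to $q_m(x)$ and leaving all other digits alone. If
$m\mid n$, then $q_n-q_m$ does not involve the $m$-leading digits, so this action
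is the restriction of that of $\TT_S[n]$. We obtain a free action of $\TT_S$, for
which two points share an orbit just when they differ in finitely many digits.
\end{cnstr}

Call the fibers of $q_m$ the \emph{$m$-cylinders}, and write $m\Omega$ for
$q_m^{-1}(0)$. Two facts will be used; the second holds because $\Omega$ is
compact.
\begin{itemize}
\item[(a)] The group $\TT_S[m]$ permutes the $m$-cylinders simply transitively.
\item[(b)] Every clopen set is a union of $m$-cylinders for some $m$, and every
$m$-cylinder is the union of $k$ of the $mk$-cylinders.
\end{itemize}

\begin{dfn}
Let $\cB$ be the poset of clopen subsets of $\Omega$. Let $\cU$ be the ordinary
category with the same objects, in which
\[
\Hom_{\cU}(U,U')=\{g\in\TT_S\mid gU\subseteq U'\}
\]
and composition is addition. We regard $\cB$ as the subcategory in which $g=0$.
Let $\cU_m\subseteq\cU$ be the subcategory whose objects are the unions of
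$m$-cylinders and whose morphisms are those $g$ that lie in $\TT_S[m]$.

Let $C$ have finite products. A $C$-valued presheaf $F$ on any of these
categories is \emph{finitely additive} if, for every finite partition
$U=\coprod_a U_a$ into objects of that category, the inclusions induce an
equivalence $F(U)\simeq\prod_aF(U_a)$. The empty partition of $\emptyset$ is
allowed. We write $\Add(-,C)$ for the $\infty$-category of such presheaves.
\end{dfn}

As usual, $\Sh_C^{\TT_S}(\Omega)$ means $\Sh_C(\Omega)^{h\TT_S}$. It has the
following standard description.

\begin{prp}\label{prp:clopen}
If $C$ admits small limits, then restriction to clopen sets gives equivalences
\[
\Sh_C(\Omega)\simeq\Add(\cB,C)\quad\text{and}\quad
\Sh_C^{\TT_S}(\Omega)\simeq\Add(\cU,C).
\]
\end{prp}

\begin{proof}
If a space has a basis of quasicompact open sets that is closed under finite
intersections, then sheaves on it are the same as presheaves on that basis with
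descent for finite covers \cite[1.1.4.4]{SAG}. For $\cB$, descent for partitions
is finite additivity. Conversely, any finite clopen cover consists of unions of
$m$-cylinders for a single $m$. On such unions a finitely additive presheaf is a
sheaf on the finite discrete set of $m$-cylinders, so it has descent for the
cover.

The category $\cU$ is the Grothendieck construction for the action of $\TT_S$ on
$\cB$. Its cocartesian edges are invertible, so it is the homotopy quotient
$\cB_{h\TT_S}$ \cite[3.3.4.3]{HTT}. Thus
$\Fun(\cU^{\op},C)\simeq\Fun(\cB^{\op},C)^{h\TT_S}$, and on both sides finite
additivity is a condition on the underlying presheaf on $\cB$.
\end{proof}


\section{Localizing small $\infty$-categories}

This section holds the formalities needed to pass from large $\infty$-categories
to small ones. It plays no role in Th.~\ref{thm:main}.

\begin{rec}\label{rec:ind}
If $D$ is a small $\infty$-category with finite colimits, then $\Ind D$ consists
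of the left exact presheaves of spaces on $D$ \cite[5.3.5.4]{HTT}. For a right
exact functor $f$, the right adjoint of $\Ind f$ is precomposition with $f$.

Suppose that $D$ is the colimit in $\Cat_\infty$ of a sequence of right exact
functors $D_0\to D_1\to\cdots$. Then $D$ has finite colimits, and every finite
colimit diagram in $D$ comes from one in some $D_i$ (cf.\ \cite[5.5.7.11]{HTT}).
So a presheaf on $D$ is left exact just when all its restrictions are, and
\[
\Ind D\simeq\lim_i\Ind D_i.
\]
\end{rec}

\begin{prp}\label{prp:small}
Let $C$ be compactly generated, and let $E$ be a full subcategory of compact
objects that is closed under finite coproducts. Form $S^{-1}E$ in $\Cat_\infty$.
Then $S^{-1}E\to S^{-1}C$ is fully faithful, and its image consists of the
objects $\sigma_i(V)$ with $V\in E$. If $C$ is stable and $E$ contains all of its
compact objects, then the image consists of the compact objects of $S^{-1}C$.
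\end{prp}

\begin{proof}
Let $D\subseteq C$ consist of all the compact objects, so that $C\simeq\Ind D$.
By \ref{rec:ind} and \ref{nul:div}, we have $\Ind(S^{-1}D)\simeq S^{-1}C$. The
functor in question is the composite of $S^{-1}E\to S^{-1}D$, a filtered colimit
of fully faithful functors, with the Yoneda embedding. So it is fully faithful,
and its image is the union of the images of the terms.

The compact objects of $\Ind(S^{-1}D)$ are the retracts of objects of $S^{-1}D$.
If $D$ is stable, then so is $S^{-1}D$, and its idempotent completeness can be
tested in the homotopy category \cite[1.2.4.6]{HA}. An idempotent there comes
from one at a finite stage, where it splits.
\end{proof}

\begin{exm}\label{exm:exact}
Let $E$ be a small exact $\infty$-category. Its large objects, in the terminology
of \cite{BGHNS}, form the $\infty$-category $P_+(E)$ of presheaves of spaces that
send finite direct sums to products and admissible squares to pullbacks. These
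conditions hold for representable presheaves, and they are stable under limits
and filtered colimits. Hence $P_+(E)$ is compactly generated, and
Pr.~\ref{prp:small} applies to $E\subseteq P_+(E)$. For stable $E$, one has
$P_+(E)=\Ind E$.

The colimit $S^{-1}E$ is exact, with admissible squares those that come from a
finite stage. Algebraic $K$-theory preserves finite products, so it sends the
endomorphism $k$ of $E$ to multiplication by $k$; it also preserves filtered
colimits \cite{Barwick}. Therefore $K(S^{-1}E)\simeq S^{-1}K(E)$.
\end{exm}


\section{Equivariant sheaves as divisible objects}

\begin{thm}\label{thm:main}
For any $\infty$-category $C$ with finite products, the assignment
$F\mapsto(F(m_i\Omega))_i$ defines an equivalence $\Add(\cU,C)\simeq\Div_S(C)$.
In particular, by \ref{nul:div} and Pr.~\ref{prp:clopen}, if $C$ is presentable
then
\[
\Sh_C^{\TT_S}(\Omega)\simeq S^{-1}C.
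\]
\end{thm}

\begin{proof}
Fix $m\in\Phi_S$. By (a), the morphisms $m\Omega\to U$ of $\cU_m$ correspond
bijectively to the $m$-cylinders $Z\subseteq U$; each is an isomorphism
$m\Omega\cong Z$ followed by the inclusion. Finite additivity on $\cU_m$ may be
tested on the partitions into $m$-cylinders, since these refine all others. So a
presheaf $F$ on $\cU_m$ is finitely additive if and only if
\begin{equation}\tag{$*$}\label{eq:kan}
F(U)\longrightarrow\prod_{\Hom_{\cU_m}(m\Omega,\,U)}F(m\Omega)
\end{equation}
is an equivalence for every $U$. The object $m\Omega$ has no endomorphism in
$\cU_m$ but the identity, so this says exactly that $F$ is a right Kan extension
from that one object. By the existence and uniqueness of Kan extensions
\cite[4.3.2.15]{HTT}, evaluation at $m\Omega$ is an equivalence
\[
\Add(\cU_m,C)\simeq C.
\]

Next, apply \eqref{eq:kan} in $\cU_{mk}$ to the set $U=m\Omega$, which contains
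$k$ cylinders. This gives an equivalence $F(m\Omega)\simeq F(mk\Omega)^k$,
natural in $F$. So the restriction $\Add(\cU_{mk},C)\to\Add(\cU_m,C)$ corresponds
to the functor $(-)^k\colon C\to C$.

Finally, by (b), the category $\cU$ is the increasing union of the $\cU_{m_i}$,
hence their colimit in $\Cat_\infty$, and each finite partition lies in one of
them. Therefore
\[
\Add(\cU,C)\simeq\lim_i\Add(\cU_{m_i},C)\simeq\Div_S(C).\qedhere
\]
\end{proof}

\begin{rem}
The theorem applies to sets and to spaces. For $S=\{2\}$, it says that the
sequences of sets with bijections $A_i\cong A_{i+1}\times A_{i+1}$ form the topos
of equivariant sheaves on $\Omega$. This is a graded cousin of Freyd's
observation that J\'onsson--Tarski algebras form a topos; see \cite{Johnstone}.
\end{rem}

\begin{ntn}
Let $C$ be presentable, let $V\in C$, and let $m\in\Phi_S$. Write $V/m$ for the
$\TT_S$-equivariant sheaf induced from the constant $\TT_S[m]$-equivariant sheaf
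with value $V$. Its underlying sheaf is a coproduct, indexed by $\TT_S/\TT_S[m]$,
of translates of the constant sheaf.
\end{ntn}

\begin{cor}\label{cor:exact}
For a small exact $\infty$-category $E$, the $\infty$-category $S^{-1}E$ is the
full subcategory of $\Sh^{\TT_S}_{P_+(E)}(\Omega)$ spanned by the sheaves $V/m$
with $V\in E$ and $m\in\Phi_S$. If $E$ is stable and idempotent complete, these
are precisely the compact objects.
\end{cor}

\begin{proof}
By (a), the $\TT_S[m]$-object $F(\Omega)$ is coinduced from $F(m\Omega)$, so
\[
\Map(V/m,F)\simeq\Map\bigl(V,F(\Omega)^{h\TT_S[m]}\bigr)
\simeq\Map(V,F(m\Omega)).
\]
Thus $V/m_i$ corresponds to $\sigma_i(V)$ under Th.~\ref{thm:main}. For any other
$m$, choose $i$ with $m_i=mk$; then \eqref{eq:kan} gives
$V/m\simeq V^{\oplus k}/m_i$. Now apply Pr.~\ref{prp:small}.
\end{proof}

It remains to treat schemes. For a quasicompact quasiseparated scheme $Y$, let
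$\Coh(Y)$ be the stable, idempotent complete $\infty$-category of bounded
pseudocoherent complexes, and put $\IndCoh(Y)=\Ind\Coh(Y)$ and $G(Y)=K(\Coh(Y))$.
We use the following standard facts; see \cite[Exp.~I]{SGA6} and the sections of
\cite{Stacks} on pseudocoherent modules. Membership in $\Coh$ is Zariski local
and is preserved by flat pullback. A bounded complex $M$ over a ring $A$ is
pseudocoherent just when each $\Ext^n_A(M,-)$ preserves filtered colimits of
$A$-modules; this last condition is the definition used in \cite{BGHNS}.

Fix a quasicompact quasiseparated scheme $X$. We regard a profinite set $P$ as
the spectrum of its ring of locally constant $\ZZ$-valued functions. A continuous
map $P\to P'$ induces a morphism $X\times P\to X\times P'$ that is affine, and
that is flat because it is an isomorphism on local rings. Let $Q_i$ be the finite
set of $m_i$-cylinders, so that $\Omega=\lim_iQ_i$.

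\begin{lem}\label{lem:spread}
Pullback is an equivalence $\colim_i\Coh(X\times Q_i)\simeq\Coh(X\times\Omega)$.
\end{lem}

\begin{proof}
Let $Y$ be quasicompact and quasiseparated, let $Y_\infty$ be the limit of a
tower of schemes $Y_i$ that are flat and affine over $Y$, and let
$M,N\in\Coh(Y)$. We claim that the map of spectra
\[
\colim_i\map(M|_{Y_i},N|_{Y_i})\longrightarrow
\map(M|_{Y_\infty},N|_{Y_\infty})
\]
is an equivalence. Both sides satisfy Mayer--Vietoris in $Y$, so we may assume
that $Y=\Spec A$ and $Y_i=\Spec A_i$. The map is then
\[
\colim_i\map_A(M,A_i\otimes_AN)\longrightarrow
\map_A(M,\colim_iA_i\otimes_AN).
\]
This makes sense for any bounded complex $N$ and is exact in $N$, so we may
assume that $N$ is a module. By flatness the $A_i\otimes_AN$ are then modules,
and the claim is the pseudocoherence of $M$.

Taking $Y=X\times Q_j$ for each $j$, we find that our functor is fully faithful.
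Now let $M\in\Coh(X\times\Omega)$ and $x\in\Omega$. Restrict $M$ to
$X\times\{x\}=X$, and pull the result back to an object
$N\in\Coh(X\times\Omega)$. Apply the claim with $Y=X\times\Omega$ and
$Y_i=X\times Z_i$, where $Z_i$ is the $m_i$-cylinder that contains $x$. The
equivalence between $M$ and $N$ over $X\times\{x\}$ extends to some
$X\times Z_i$, along with its inverse and the two homotopies. Since $\Omega$ is
compact, there is thus a single $i$ such that $M|_{X\times Z}$ is pulled back
from $\Coh(X)$ for every $Z\in Q_i$. That is, $M$ comes from $X\times Q_i$.
\end{proof}

\begin{thm}\label{thm:scheme}
There is an equivalence
\[
S^{-1}\IndCoh(X)\simeq\IndCoh^{\TT_S}(X\times\Omega)
\coloneqq\IndCoh(X\times\Omega)^{h\TT_S}.
\]
\end{thm}

\begin{proof}
Put $C=\IndCoh(X)$. For a profinite set $P$, let $\cB(P)$ be its poset of clopen
subsets. For $U\in\cB(P)$, let $\cO_U\subseteq\cO_P$ be the summand of functions
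supported on $U$. Pullback along a map $f$ carries the subsheaf $\cO_U$ to the
subsheaf $\cO_{f^{-1}U}$, so the pairing
\[
\Coh(X)\times\cB(P)\longrightarrow\Coh(X\times P),\qquad
(V,U)\longmapsto V\boxtimes\cO_U,
\]
is natural in $P$. It is exact in $V$ and sends partitions of $U$ to direct sums.
Precomposing left exact presheaves with it therefore gives a functor
\[
\Theta_P\colon\IndCoh(X\times P)\longrightarrow\Add(\cB(P),C),
\]
which is natural in $P$, with both sides covariant by precomposition.

If $P$ is finite, both sides are $C^P$ and $\Theta_P$ is the identity. Both sides
also carry $\Omega=\lim_iQ_i$ to a limit: the source by Lm.~\ref{lem:spread} and
\ref{rec:ind}, and the target by (b). So $\Theta_\Omega$ is an equivalence, and
by naturality it is $\TT_S$-equivariant. Pass to homotopy fixed points, and apply
Pr.~\ref{prp:clopen} and Th.~\ref{thm:main}.
\end{proof}

As in \cite{BGHNS}, let $\Coh^{\TT_S}(X\times\Omega)$ consist of the compact
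objects of $\IndCoh^{\TT_S}(X\times\Omega)$, and let $G^{\TT_S}(X\times\Omega)$
be its $K$-theory. Combining the theorem with Pr.~\ref{prp:small} and
Ex.~\ref{exm:exact}, we obtain
\[
S^{-1}\Coh(X)\simeq\Coh^{\TT_S}(X\times\Omega)\quad\text{and}\quad
S^{-1}G(X)\simeq G^{\TT_S}(X\times\Omega).
\]
When $S$ contains every prime, this reads
$G_n(X)\otimes\QQ\cong G_n^{\QQ/\ZZ}(X\times\Omega)$.

\begin{rem}
The module structures noted in \cite{BGHNS} come along as well. For presentable
$A$ and $C$, the tensor product $A\otimes C$ is the $\infty$-category
$\Fun^R(C^{\op},A)$ of limit-preserving functors \cite[4.8.1.17]{HA}. By the
Yoneda lemma, each term and each functor in the proof of Th.~\ref{thm:main} is
obtained by applying $\Fun^R(C^{\op},-)$ to its counterpart for the
$\infty$-category $\Spc$ of spaces. So our equivalence is the single equivalence
$S^{-1}\Spc\simeq\Sh_{\Spc}^{\TT_S}(\Omega)$ tensored with $C$, and it is linear
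over any presentably monoidal $\infty$-category that acts on $C$. In particular
$W\otimes(V/m)\simeq(W\otimes V)/m$, so that for symmetric monoidal $E$,
Cor.~\ref{cor:exact} is an equivalence of $E$-modules. Likewise, the inverse of
$\Theta_\Omega$ is the colimit-preserving extension of the pairing
$V\boxtimes\cO_U$, which is linear in $V$ over the perfect complexes on $X$.
Hence $S^{-1}G(X)\simeq G^{\TT_S}(X\times\Omega)$ as $K(X)$-modules.
\end{rem}

\end{document}
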